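# Preparation of pseudo-pure states of maximal intensity for any number of spins in Nuclear Magnetic Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit method is given for converting the thermal state of $n$ spin-1/2 nuclei into an exact pseudo-pure state with the largest intensity that averaging allows. It uses a single experiment, no ancillary spin, and at most $7n-9$ selective rotations with closed-form angles, which amount to $O(n^2)$ one- and two-qubit gates. The rotations are followed by one field gradient pulse in a heteronuclear system and by two in a homonuclear system. For homonuclear systems, a single final gradient is shown to be insufficient for $n=2,3,4$ and sufficient, still with $O(n^2)$ gates, for every $n\geq14$. As an application, temporal averaging reaches the same state in at most seven experiments, whatever the number of spins.

## I. INTRODUCTION

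Quantum computation in liquid-state NMR usually starts from a pseudo-pure state, in which all energy levels but one are equally populated. Such states are obtained by spatial averaging [1], logical labeling [2] or temporal averaging [3]. Exhaustive temporal averaging gives the maximal intensity but takes $2^n-1$ experiments. Peng *et al.* [4] reached that intensity in one two-spin experiment, using simultaneous line-selective pulses and a field gradient. For $n$ spins their scheme needs $2^n-2$ resolved transitions and as many pulse angles, which they found numerically for $n=2$ and $3$. It also does not remove the zero-quantum coherences between like nuclei. Kawamura, Rowland and Jones [5] avoided those coherences by applying a gradient after every controlled rotation, and found exact networks of maximal intensity for two and three spins. Other developments are reviewed in [6].

In this paper we treat every $n$. We first equalize the populations of the excited levels with $O(n)$ rotations, each acting on many pairs of levels at once. We then permute the levels so that every remaining coherence is one that the gradient destroys. The same construction reduces temporal averaging at maximal intensity to a fixed number of experiments. All results are derived analytically, for ideal pulses and without relaxation.

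## II. METHOD OF PREPARATION FOR ANY NUMBER OF SPINS

Consider $n\geq2$ weakly coupled spins, with $N=2^n$ levels labeled by bit strings $x=x_1\cdots x_n$. The weight $|x|$ is the number of ones in $x$, and $e_j$ is the string whose only one is at position $j$. Let $|0\rangle$ be the lower state of each spin and $\gamma_k>0$ the magnitude of its gyromagnetic ratio. In the high-temperature approximation, the deviation density matrix is, up to a common factor,

$$\rho_{eq}=\sum_{k=1}^n\gamma_kZ_k ,\tag{1}$$

where $Z_k$ is a Pauli matrix. With $E$ the unit matrix, the state to be prepared is

$$\rho_{eff}=N\epsilon\,|0^n\rangle\langle0^n|-\epsilon E,\qquad \epsilon=\frac{\Gamma}{N-1},\qquad \Gamma=\sum_k\gamma_k .\tag{2}$$

Its ground-state population $\Gamma$ is the largest eigenvalue of $\rho_{eq}$. An average of unitary transformations cannot increase the largest eigenvalue, so the intensity $N\epsilon$ is maximal [7,8].

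An ideal gradient acting on the spins with factors $g_k>0$ keeps the matrix element $(x,x')$ if $g\cdot x=g\cdot x'$ and removes it otherwise. We require that

$$\text{the }g_k\text{ are not all equal, and } g\cdot x=g\cdot x'\text{ implies }|x|=|x'| .\tag{3}$$

For one gradient pulse on a heteronuclear system, $g_k=\gamma_k$. Eq. (3) is then the usual assumption that coherences of nonzero order are dephased, and it allows any number of nuclei of each species. For a homonuclear system we use a selective gradient echo [9]: two gradient pulses with areas in the ratio $3:1$, each followed by a $180^\circ$ pulse on spin 1. This gives $g\propto(1,2,\ldots,2)$, which satisfies Eq. (3).

*We shall show that, for any $\gamma_k$ and any $g$ satisfying Eq. (3), at most $7n-9$ selective rotations followed by the gradient take $\rho_{eq}$ exactly to $\rho_{eff}$.*

A selective rotation $u\leftrightarrow v$ is specified by two different strings $u,v$ on a subset of the spins. For every string $s$ on the other spins, it rotates the two-level system $|us\rangle,|vs\rangle$ through the same angle $\beta$, about the $y$ axis unless stated otherwise. It leaves all other levels alone. If the two levels have no coherence between them, their populations change according to

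$$p_u\rightarrow p_u+(p_v-p_u)\sin^2(\beta/2),\qquad p_u+p_v\ \text{fixed}.\tag{4}$$

A $180^\circ$ rotation exchanges the levels up to a sign, which will never matter.

As an illustration, take the $^{13}$C–$^1$H system of [4], with populations $[6.9905,-4.1809,4.1809,-6.9905]$. A $180^\circ$ rotation $10\leftrightarrow11$ and a $123.87^\circ$ rotation $01\leftrightarrow11$ give $[6.9905,2.3302,-6.9905,-2.3302]$. A $90^\circ$ rotation $10\leftrightarrow01$ then brings all three excited levels to $-2.3302$, and the gradient removes the coherences. These are the first three steps below. The fourth is needed when $n>2$.

In general, number the spins so that $\gamma_n\geq\gamma_1\geq\gamma_2\geq\cdots\geq\gamma_{n-1}$. For $2\leq j\leq n$ define

$$c_j=\gamma_1+\cdots+\gamma_{j-1}-\gamma_j,\qquad t_j=(2^{j-1}-1)\epsilon ,\tag{5}$$

so that $t_2=\epsilon$, $t_{j+1}=2t_j+\epsilon$ and $\Gamma=2t_n+\epsilon$. Let the sector $S_j$ consist of the levels $x_10^{j-2}1s$, with $x_1$ and $s$ arbitrary. The sectors are disjoint and contain all levels except $0^n$ and $e_1$.

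**Step 1.** For $k=n,n-1,\ldots,2$ in turn, flip spin $k$ if spins $1,\ldots,k-1$ are all in state 1. This sends $1^{j-1}0s$ to $10^{j-2}1s$ and $1^n$ to $e_1$, and fixes the strings beginning with 0. Level $e_1$ now has population $-\Gamma$, and within $S_j$ the density matrix is

$$c_jZ_1+\sum_{k>j}\gamma_kZ_k .\tag{6}$$

**Step 2.** Within each sector $S_j$ with $j<n$, exchange spins 1 and $n$ if $c_j<\gamma_n$. The coefficient of $Z_1$ becomes $\kappa_j=\max(c_j,\gamma_n)$. Then, within $S_j$, rotate every spin $k>j$ through $90^\circ$ and spin 1 through $\theta_j$, where

$$\cos\theta_j=t_j/\kappa_j .\tag{7}$$

Eq. (6) becomes $t_jZ_1$ plus transverse terms of single spins. The $90^\circ$ rotations can be shared among the sectors. For each $k\geq3$ we rotate spin $k$ unconditionally, and undo the rotation when $x_2=\cdots=x_{k-1}=0$.

We must check that the angles in Eq. (7) exist. For use in Sec. IV we prove the stronger inequalities

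$$\kappa_j\geq t'_j\equiv(2^j-3)\epsilon\geq t_j\quad(2\leq j\leq n-2),\qquad \kappa_{n-1}\geq t_{n-1}\quad(n\geq3).\tag{8}$$

All the required lower bounds are less than $\Gamma/4$, so Eq. (8) holds if $\gamma_n\geq\Gamma/4$. Otherwise $n\geq5$. For $j=2$ we have $\gamma_n\geq\Gamma/n\geq\epsilon$. For $3\leq j\leq n-1$, the ordering of the spins gives

$$c_j\geq\gamma_1+\cdots+\gamma_{j-2}\geq\frac{j-2}{n-1}(\Gamma-\gamma_n)>\frac{3(j-2)}{4(n-1)}\,\Gamma .$$

This exceeds $\Gamma/4$ for $j=n-1$. For $3\leq j\leq n-2$ it suffices that

$$3(j-2)(2^n-1)\geq4(n-1)(2^j-3).$$

The left side is linear in $j$ and the right side is convex, so only the endpoints need checking. At $j=3$ the inequality reads $3(2^n-1)\geq20(n-1)$, which is true for $n\geq5$. At $j=n-2$ with $n\geq6$ it follows from $3(n-4)\geq n-1$. This proves Eq. (8).

The last sector $S_n=\{e_n,e_1+e_n\}$ is treated together with $e_1$. Put $\tau_j=t_j$ for $j<n$, and $\tau_n=\min(|c_n|,t_n)$. Rotate $e_n\leftrightarrow e_1+e_n$ through $\theta_n$, and then $e_1\leftrightarrow e_1+e_n$ through $\chi$, where

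$$\cos\theta_n=\frac{\tau_n}{c_n},\qquad \sin^2\frac\chi2=\frac{t_n-\tau_n}{\Gamma-\tau_n},\tag{9}$$

with $\theta_n=0$ if $c_n=0$. Either $\chi=0$ or $\theta_n\in\{0,180^\circ\}$, so at most one of the two rotations creates coherence.

The density matrix is now $D+C$. Here $C$ connects only excited levels that differ in one spin, and $D$ is diagonal:

$$D(0^n)=\Gamma,\quad D(0^{j-1}1s)=\tau_j,\quad D(10^{j-2}1s)=-t_j,\quad D(e_1)=-(t_n+\tau_n+\epsilon).\tag{10}$$

All later operations fix $|0^n\rangle$ and preserve the parity of $|x|$. Hence $C$ remains a sum of coherences of odd order, which the gradient removes by Eq. (3). We need only follow $D$.

**Step 3.** For $j=n,n-1,\ldots,2$ in turn, apply the rotation $10^{j-1}\leftrightarrow0^{j-1}1$ on the first $j$ spins, with angle $\phi_j$ given by

$$\sin^2\frac{\phi_j}2=\frac{\tau_j+\epsilon}{2\tau_j+t_j+\epsilon}.\tag{11}$$

We claim that just before rotation $j$, every level $10^{j-1}s$ has population $-(t_j+\tau_j+\epsilon)$. For $j=n$ this is Eq. (10). Suppose it holds for $j$. The partner level $0^{j-1}1s$ has not yet been touched in this step, so it has population $\tau_j$ and carries no coherence arising from $D$. By Eq. (4), the rotation leaves $-\epsilon$ on $0^{j-1}1s$ and $-t_j$ on $10^{j-1}s$. The levels $10^{j-2}1s$ are still untouched and also have population $-t_j$. Since $t_j=t_{j-1}+\tau_{j-1}+\epsilon$ for $j\geq3$, the claim follows for $j-1$.

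The levels $0^{j-1}1s$ are not touched again. After the last rotation the levels $10s$ and $11s$ have population $-t_2=-\epsilon$. Thus all populations are those of Eq. (2).

To locate the new coherences, group the excited levels into families. Two strings belong to the same family if replacing the first 1 of each by 0 gives the same string $y$. If $y$ begins with exactly $m$ zeros, its family is

$$F(y)=\{y+e_1,\ldots,y+e_m\}.\tag{12}$$

Every rotation of Step 3 acts within families, so it creates coherences from $D$ only within families. These are zero-quantum coherences, and the last step moves them to elements that the gradient removes.

**Step 4.** We may assume $g_1\neq g_2$. If not, choose $k$ with $g_k\neq g_1$, carry out this step with $g_2$ and $g_k$ interchanged, and finally exchange the states of spins 2 and $k$.

Define a $j$-bit string $w_j$ as follows. For odd $j$, let $w_j=1^j$. For even $j$, let it be $1^j$ with a single zero at a position $i(j)<j$ such that $g_{i(j)}\neq g_j$. This position exists because $g_1\neq g_2$. Each $w_j$ has odd weight and ends in 1, and $w_1=1$, $w_2=01$. For $j=3,\ldots,n$ in turn, exchange

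$$0^{j-1}1\leftrightarrow w_j\tag{13}$$

on the first $j$ spins. These exchanges preserve parity.

We prove by induction on $j$ that, on $j$ spins, the exchanges map $F(0^j)$ to $\{w_1,\ldots,w_j\}$, padded with zeros on the right, and map every family to a set on which $g\cdot x$ takes distinct values. This is immediate for $j=2$. For $j\geq3$, a family is of one of three kinds.

(i) It is a family on $j-1$ spins with 0 appended. Exchange $j$ does not affect its image, so the values remain distinct.

(ii) It is a family on $j-1$ spins with 1 appended. Before exchange $j$, its image has distinct values and does not contain $e_j$. The exchange replaces at most one member by $e_j$, whose value $g_j$ is smaller than that of every other string ending in 1.

(iii) It is $F(0^j)=\{e_1,\ldots,e_j\}$. The earlier exchanges fix $e_j$, so the image is $\{w_1,\ldots,w_j\}$. These strings have weights $1,1,3,3,\ldots$, and Eq. (3) separates those of different weight. For even $l$, the values of $w_l$ and $w_{l-1}$ differ by $g_l-g_{i(l)}\neq0$.

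The gradient therefore removes every off-diagonal element, and the final state is exactly $\rho_{eff}$. The four steps use at most $n-1$, $4n-6$, $n-1$ and $n-1$ rotations, or $7n-9$ in all. Any other basis state can be obtained by flipping spins afterwards.

Resolved individual lines are not required. Conjugation by at most $n-1$ controlled-NOT gates turns a selective rotation into a one-spin rotation $R(\beta)$ with at most $n-1$ controls. Split the controls into halves $A$ and $B$, and let $X_A$, $X_B$ flip the target when the respective half has the required values. Checking the four cases shows that, for a $y$ or $z$ rotation, the controlled rotation equals

$$\left[X_A\,R(-\beta/4)\,X_B\,R(\beta/4)\right]^2 ,$$

a standard decomposition [10,11]. By Lemma 7.2 of [10], on $n\geq5$ qubits a NOT gate with $3\leq m\leq\lceil n/2\rceil$ controls takes $4(m-2)$ Toffoli gates, whatever the state of the other qubits. Each selective rotation thus takes $O(n)$ one- and two-qubit gates. The whole preparation takes $O(n^2)$, with no ancilla.

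## III. RESULTS FOR SPECIFIC SPIN SYSTEMS

Table 1 evaluates Eqs. (7), (9) and (11) for the four systems considered in [4], using $\gamma=1.4048$ for $^{13}$C and $5.5857$ for $^1$H.

Table 1. Rotation angles for two and three spins.

| System | $\theta_2$ | $\theta_3$ | $\chi$ | $\phi_3$ | $\phi_2$ |
|---|---|---|---|---|---|
| two like spins | $0$ | – | $70.53^\circ$ | – | $90^\circ$ |
| $^{13}$C, $^1$H | $123.87^\circ$ | – | $0$ | – | $90^\circ$ |
| three like spins | $64.62^\circ$ | $0$ | $44.42^\circ$ | $76.66^\circ$ | $90^\circ$ |
| $^{13}$C, $^{13}$C, $^1$H | $77.60^\circ$ | $180^\circ$ | $44.97^\circ$ | $76.60^\circ$ | $90^\circ$ |

The first row reproduces the two angles of [5]. For three like spins with $\gamma_k=1$, the populations of $000,001,\ldots,111$ evolve, in units of $1/7$, as

$$\begin{aligned}
&[21,7,7,-7,7,-7,-7,-21]\\
\xrightarrow{\text{Step 1}}\ &[21,7,7,-7,-21,-7,7,-7]\\
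\xrightarrow{\text{Step 2}}\ &[21,7,3,3,-19,-9,-3,-3]\\
\xrightarrow{\text{Step 3}}\ &[21,-3,-3,-3,-3,-3,-3,-3].
\end{aligned}$$

Step 4 exchanges $001$ and $111$. The coherences of even order then lie within $\{100,010,111\}$ and $\{101,011\}$, on which $g=(1,2,2)$ gives the values $1,2,5$ and $3,4$.

For $n\geq4$ like spins, $c_n=n-2\geq t_n$. Hence $\chi=0$, and for all $2\leq j\leq n$,

$$\cos\theta_j=\frac{n\,(2^{j-1}-1)}{(2^n-1)\max(j-2,1)},\qquad \sin^2\frac{\phi_j}{2}=\frac{2^{j-2}}{3\cdot2^{j-2}-1}.\tag{14}$$

The gradient echo cannot simply be replaced by one gradient pulse. *For two, three or four like spins, no unitary $U$ followed by one gradient pulse produces $\rho_{eff}$.*

Suppose that such a $U$ exists, and set $\gamma_k=1$. The ground-state population of $U\rho_{eq}U^\dagger$ equals its largest eigenvalue, so $|0^n\rangle$ is an eigenvector. The restriction $M$ to the excited levels therefore has the other eigenvalues $\lambda_1\geq\cdots\geq\lambda_{N-1}$ of $\rho_{eq}$. Each diagonal block of $M$ belonging to a fixed weight survives the gradient, so it must equal $-\epsilon E$. By Cauchy's interlacing theorem, the eigenvalues $\mu_1\geq\cdots\geq\mu_m$ of an $m\times m$ principal submatrix obey $\lambda_i\geq\mu_i\geq\lambda_{i+N-1-m}$.

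For $n=2$, the block of weight 1 gives $-\epsilon\geq\lambda_2=0$. For $n=4$, the block of weight 2 gives $-\epsilon\geq\lambda_{10}=0$. Both are false. For $n=3$ we have $\lambda=(1,1,1,-1,-1,-1,-3)$, so the $6\times6$ submatrix of weights 1 and 2 has $\mu_2=1$ and $\mu_5=-1$. Both of its diagonal blocks equal $-\epsilon E$, so its spectrum is symmetric about $-\epsilon$. This requires $\mu_2+\mu_5=-2\epsilon$, again a contradiction.

In particular, the homonuclear angles of [4] equalize the populations but must leave zero-quantum coherence after the gradient. The obstruction concerns sequences that end with the gradient. For $n=2$, for instance, it can be avoided by preparing $|01\rangle$ and flipping a spin afterwards.

## IV. APPLICATIONS TO TEMPORAL AVERAGING AND LARGE HOMONUCLEAR SYSTEMS

*For every $n$ and all $\gamma_k>0$, the state $\rho_{eff}$ is the equally weighted average of at most seven experiments, each with $O(n^2)$ gates and no gradient.*

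For $n\leq4$, use Sec. II with $g=(1,2,\ldots,2)$. On the excited levels, $g\cdot x$ lies between $1$ and $2n-1$. The gradient can therefore be replaced by a cycle of $2n-1\leq7$ experiments, the $r$-th of which rotates spin $k$ about $z$ through $2\pi rg_k/(2n-1)$.

For $n\geq5$, we replace the families by cells of bounded size. Perform Steps 1 and 2 with $t'_j$ in place of $t_j$ for $j\leq n-2$, as Eq. (8) permits. Eq. (10) then holds with both $t_j$ and $\tau_j$ replaced by $t'_j$ for those $j$. Divide the excited levels into the following cells, where $b\in\{0,1\}$ and $s$ is any string on the spins after the last one displayed:

$$\begin{aligned}
\text{(a)}\ \ &\{e_1+e_2+s\},\\
\text{(b)}\ \ &\{e_1+e_{j+1}+be_{j+2}+s,\ \ e_j+e_{j+1}+be_{j+2}+s,\ \ e_j+(1-b)e_{j+2}+s\},\quad 2\leq j\leq n-3,\\
\text{(c)}\ \ &\{e_1+e_{n-1}+be_n,\ \ e_{n-2}+e_{n-1}+be_n\},\\
\text{(d)}\ \ &\{e_1+e_n,\ \ e_{n-2}+e_n,\ \ e_{n-1}+e_n\},\\
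\text{(e)}\ \ &\{e_1,\ \ e_{n-2},\ \ e_{n-1},\ \ e_n\}.
\end{aligned}\tag{15}$$

The first members run once through the strings with $x_1=1$. The other members run once through the nonzero strings with $x_1=0$. Within a cell all weights are equal, except that the third member of (b) has weight lower by 2 when $b=1$. Each cell thus has a definite parity.

By Eq. (10), the total populations of the five kinds of cell are

$$\begin{gathered}
-t'_2=-\epsilon,\qquad 2t'_j-t'_{j+1}=-3\epsilon,\qquad t'_{n-2}-t_{n-1}=-2\epsilon,\\
t'_{n-2}+t_{n-1}-t_n=-3\epsilon,\qquad t'_{n-2}+t_{n-1}-t_n-\epsilon=-4\epsilon .
\end{gathered}$$

Every cell therefore has mean population $-\epsilon$. To equalize a cell, choose two members with populations on opposite sides of $-\epsilon$, rotate them until one reaches $-\epsilon$, and set that one aside [12]. The block of the remaining members is still diagonal, so the procedure can be repeated. The angles do not depend on $s$, and $O(n)$ selective rotations equalize all cells. Each remaining coherence either has odd order or lies within a cell.

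Now give the members of a cell of size 1, 2, 3 or 4 the labels $(0)$, $(-1,1)$, $(-1,0,1)$ or $(-2,-1,0,1)$, respectively, and add 3 if the cell is even. The only cell of size 4 is odd. Hence odd levels have labels $\ell(x)\in\{-2,-1,0,1\}$ and even levels have labels in $\{2,3,4\}$. Every remaining coherence connects two labels that differ modulo 7. If $\rho$ is the equalized state and $Q|x\rangle=e^{2\pi i\ell(x)/7}|x\rangle$, with any phase on $|0^n\rangle$, then

$$\frac17\sum_{r=0}^{6}Q^r\rho\,Q^{-r}=\rho_{eff}.\tag{16}$$

Each $Q^r$ takes $O(n^2)$ gates. Its parity-dependent phase needs $O(n)$ controlled-NOT gates and one $z$ rotation. The labels $\pm1$ need $O(n)$ selective $z$ rotations. The label $-2$ needs one more, between that level and $|0^n\rangle$. This proves the statement.

The same cells give a second result. *For $n\geq14$ like spins, $O(n)$ selective rotations followed by one gradient pulse produce $\rho_{eff}$.* After the cells are equalized, it suffices to apply a parity-preserving permutation that gives the members of each cell different weights.

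The cells (a), and the cells (b) with $j\leq11$, consist of a cell on the first 13 spins followed by an arbitrary common string. For each parity, these 13-bit cells comprise 1024 single strings and 1023 triples. They omit only six strings: $e_1$, $e_1+e_{13}$, and the four strings beginning with eleven zeros. We hold these six fixed. We also hold fixed the twelve strings of type (a) obtained from the latter four by setting their first 4, 8 or 10 bits to 1. Nine strings of each parity are then fixed.

For either parity, the numbers of 13-bit strings of the various weights are $1,13,78,286,715,1287,1716$. Taking at most 1023 of each weight and avoiding the fixed strings leaves at least

$$1+13+78+286+715+1023+1023-9=3130\geq3\cdot1023$$

strings. List $3\cdot1023$ of them in order of weight. Send the $i$-th triple to positions $i$, $i+1023$ and $i+2046$ of the list, which have different weights. Send the unfixed single strings to the unused places. This is one permutation of the states of the first 13 spins. It is independent of $n$ and takes fewer than $2^{13}$ exchanges.

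In each of the other cells, all members are fixed by this permutation, and all but the first begin with eleven zeros. Exchange the second, third and fourth members, where present, with the strings obtained from them by setting their first 4, 8 and 10 bits to 1, respectively. The partners are distinct cells of type (a), reserved above. Relative to the first member, the weights in the cell become $4$, then $6$ or $8$, then $10$, so they are all different. These exchanges preserve parity and take $O(n)$ selective rotations, which completes the proof.

## V. DISCUSSIONS

The present method retains the single experiment and the maximal intensity of the line-selective method [4]. It replaces $2^n-2$ numerically determined excitations by $O(n)$ rotations with known angles, and it removes all zero-quantum coherence. The controlled-transfer networks of [5] also reach maximal intensity. The shortest exact ones found there for three like spins came from a numerical search and contain five gates, each with its own gradient, and no exact network was given for general $n$. Product-operator sequences extend to any $n$ [1,13] but give up part of the signal. A recent four-spin experiment still uses four gradients separated by optimized pulses [14]. We know of no earlier exact preparation at maximal intensity that combines a polynomial number of gates with a bounded number of gradient pulses and experiments.

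Among temporal methods, exhaustive averaging takes $2^n-1$ experiments [3], and the product-operator variant takes at least $(2^n-1)/n$ [15,16]. Zheng *et al.* [8] considered minimizing the number of experiments at maximal intensity by mixing permutations of the populations. No such mixture can match Eq. (16) for large $n$. For $\gamma_k=1$, the populations are integers and $\epsilon$ has denominator at least $(2^n-1)/n$, so an equally weighted average needs at least that many permutations. With $K$ arbitrary coefficients, the normalization and the conditions on the excited levels are linear equations that determine $\epsilon$ and have integer entries bounded by $n$. Cramer's rule then gives $(K+1)!\,n^{K+1}\geq(2^n-1)/n$, so $K$ is still unbounded.

At least three experiments are needed unless the smallest $\gamma_k$ equals $\epsilon$. Indeed, two could succeed only if the excited spectrum of $\rho_{eq}$ were symmetric about $-\epsilon$, and its extremes are $\Gamma-2\min_k\gamma_k$ and $-\Gamma$. The known general schemes with one or two experiments and few gradients prepare something else: a state conditional on a labeling spin [2,3,17,18,19], a pair of pseudo-pure states [20], or a state that is pseudo-pure only on average over random choices [3].

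Several ingredients come from earlier work. Step 1 uses the inversion symmetry of the thermal state, as does the flip-and-swap method of [3]. Equalizing a diagonal by successive two-level rotations is a standard matrix construction [12]. Passing a small trace along alternating pairs of levels is familiar from sums of four projections [21]. The new elements are the branching arrangement, which lets exponentially many pairs share one angle, and the placement of the resulting coherences.

The method has limitations. Its rotations are sequential, and for two or three spins the sequences of [4,5] are simpler. The gate count assumes that any pair of spins can be coupled, and a sparse coupling network adds exchange gates. Near-coincidences in Eq. (3), such as $\gamma_H\approx4\gamma_C$, call for a stronger gradient. The single-gradient homonuclear construction has a large additive cost, so the gradient echo is the practical choice. We have not decided whether one final gradient suffices for $5\leq n\leq13$ like spins, or whether seven experiments can be reduced. Finally, the intensity is maximal among averaging methods only, since relaxation can be used to exceed it [8], and the exponential decrease of the observable signal with $n$ [22] remains.
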